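\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{hypo}[theo]{Assumptions}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\sca}[1]{\langle #1\rangle}

\title{Long-time behavior of the bouncy particle sampler without refreshment: exact rates for anisotropic elliptical targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the bouncy particle sampler converges when its velocity is never refreshed. The target is proportional to $\exp(-(1+x\cdot Ax/2)^b)$ on $\R^d$, with $d\geq2$ and $b>0$. If the eigenvalues of $A$ are distinct and non-resonant, the distance to equilibrium is $\exp(-\Theta(t^\gamma))$ with $\gamma=2b/(3b+1)$. For almost every Gaussian target the rate is thus $\exp(-\Theta(\sqrt t))$. The proof combines a Doeblin minoration, created by the anisotropy alone, with a Lyapunov function built from the geodesics of the level sets. We also show that a resonance can make convergence strictly slower.
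\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the speed at which the bouncy particle sampler reaches equilibrium when its only source of randomness is the time of its bounces. The sampler comes from statistical physics \cite{PdW} and was turned into a general Monte Carlo method in \cite{BVD}. To sample from a density proportional to $e^{-U}$, it follows a particle with position $x$ and velocity $v$:
\begin{itemize}
\item between events, the particle moves in a straight line;
\item at rate $(v\cdot\nabla U(x))_+$, it is reflected on the level set of $U$ through $x$;
\item at some refreshment rate, its velocity is drawn afresh.
\end{itemize}
The third step is not needed for the invariance of the target. It was added to ensure irreducibility, and its rate has to be tuned.

With refreshment, the long-time behavior is well understood. Exponential ergodicity is proved in \cite{DBD,DGM}, rates in $L^2$ in \cite{ADNR,LW}, subgeometric rates in \cite{ADW} and entropy decay in \cite{LL}; see also the survey \cite{Bi}. Without refreshment, the sampler is reducible for the isotropic Gaussian \cite[Section 4.1]{BVD}. This example is often quoted for Gaussian or elliptical targets in general \cite[Section 1.1]{BRZ}, \cite{FNOS}, and a conserved quantity also appears in a limit of strongly anisotropic planar Gaussians \cite[Remark 2.2]{BKR}. The zigzag process, by contrast, is known to converge exponentially fast without refreshment \cite{BRZ}. For the bouncy particle sampler in dimension $d\geq2$, we know of no published rate of convergence without refreshment, for any target.

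Our starting point is an idea of Cloez, Roget and de Saporta \cite{CRS} on cell division. When all cells elongate at the same rate, sizes remain on a comb fixed by the initial state. When there are two different rates, a division time can be used as a variable of integration. This gives a Doeblin minoration, which they combine with Lyapunov functions. Here the eigenvalues of the precision matrix play the part of the elongation rates. Equal eigenvalues produce a conserved angular momentum, while distinct ones allow us to change variables from $2d-1$ bounce times to the state of the particle.

We obtain matching upper and lower bounds, in every dimension, for a family of elliptical targets that contains the Gaussians. For almost every precision matrix, the sampler converges without refreshment at a stretched exponential rate, whose exponent we compute. The rate is never exponential, however light the tails are. Two difficulties must be overcome. First, the coordinate subspaces are invariant, so that no minoration holds uniformly on compact sets. We prove one after rescaling each coordinate by its own size. Second, a distant particle glides along a level set and its height is almost conserved. It descends only through a second order effect, which is due to the variation of the curvature along geodesics.

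Several tools are borrowed. Minorations through Lie brackets are classical for randomly switched flows \cite{BH,BLMZ} and rest on control theory \cite{SJ}. Reflections in nearby hypersurfaces are known to generate Hamiltonian flows \cite{Pe,Gl}. We also use a pointwise gradient in the manner of \cite{Ha}, a modified energy as in hypocoercivity \cite{DMS}, and the truncation argument behind weak Poincar\'e inequalities \cite{RW}.

Section~\ref{se:main} defines the process and states the results. Section~\ref{se:upper} proves the upper bound. Section~\ref{se:lower} proves the lower bound and treats a resonant Gaussian.

\section{Definition of the model and main results}\label{se:main}

\subsection{The process without refreshment}

\paragraph{Target.}
Let $d\geq2$, $b>0$, and let $A$ be symmetric and positive definite. After an orthogonal change of basis, $A=\mathrm{diag}(\lambda_1,\dots,\lambda_d)$ with $\lambda_1\leq\dots\leq\lambda_d$. Set
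\[
Q(x)=\tfrac12\,x\cdot Ax,\qquad \Lambda(s)=(1+s)^b,\qquad U=\Lambda\circ Q\geq 1 .
\]
Bounces preserve the speed, so we work on $\cE=\R^d\times\mathbb S^{d-1}$. Let $\pi$ be the probability measure on $\cE$ proportional to $e^{-U(x)}dx\,dv$, and let $\|\cdot\|$ be the norm of $L^2(\pi)$. The positive constants $c,C$ depend only on $d,A,b$, unless stated otherwise, and may change from line to line. We write $f\asymp g$ for $cg\leq f\leq Cg$.

\paragraph{Path-wise construction.}
For $z=(x,v)$ set
\[
\varphi_t(z)=(x+tv,v),\qquad u(z)=v\cdot\nabla U(x),\qquad R(z)=\Big(x,\ v-2\frac{v\cdot Ax}{|Ax|^2}Ax\Big).
\]
Let $X=v\cdot\nabla_x$ be the vector field of $\varphi$. The process $(x_t,v_t)$ follows $\varphi$ and jumps from $z$ to $R(z)$ at rate $u_+(z)$. No jump occurs at $x=0$. The speed is one and the rate is locally bounded, so there is no explosion. We denote the transition semigroup by $(P_t)$.

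\paragraph{Lines.}
We attach to $z$ the quantities
\[
\alpha=v\cdot Av,\quad \sigma=v\cdot Ax,\quad \tau=\sigma/\alpha,\quad y=x-\tau v,\quad Q_*=Q(y),\quad H=U(y).
\]
Among these, $\alpha,y,Q_*,H$ depend only on the oriented line through $z$, and $\tau$ is a time coordinate on it. We have
\begin{equation}\label{eq:line}
Q=Q_*+\frac{\alpha\tau^2}{2}=Q_*+\frac{\sigma^2}{2\alpha},
\end{equation}
so $H$ is the minimum of $U$ on the line. A particle with $\sigma\leq0$ next bounces at the point where $\tau>0$ and $U=H+E$, with $E$ a standard exponential variable. After the bounce, $\sigma$ is negative again.

\subsection{Rate of convergence}

We measure convergence by the non-increasing function
\[
\varepsilon(t)=\sup_{|f|\leq1}\|P_tf-\pi(f)\|,
\]
and we set
\[
\kappa=\frac{b+1}{2b},\qquad \gamma=\frac1{1+\kappa}=\frac{2b}{3b+1}.
\]

\begin{hypo}\label{hyp}\quad
\begin{itemize}
\item[(i)] The eigenvalues of $A$ are distinct.
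\item[(ii)] For all $i,j,k$, not necessarily distinct, $\lambda_i+\lambda_j\neq\lambda_k$.
\end{itemize}
\end{hypo}

Both conditions hold for Lebesgue almost every $A$, and (ii) is automatic when $\lambda_d<2\lambda_1$. Condition (i) is necessary: if $\lambda_i=\lambda_j$ with $i\ne j$, then $x_iv_j-x_jv_i$ is conserved and $\varepsilon(t)$ does not tend to $0$. Condition (ii) is discussed in Section~\ref{ss:gauss}.

\begin{theo}\label{th:upper}
Under Assumptions~\ref{hyp}, every bounded measurable $f$ with $\pi(f)=0$ satisfies
\begin{equation}\label{eq:main}
\int_0^\infty\pi\big(U^{-\kappa}(P_tf)^2\big)\,dt\leq C\|f\|^2 .
\end{equation}
Moreover, $\varepsilon(t)\leq C\exp(-ct^\gamma)$ for all $t\geq0$.
\end{theo}

The exponent cannot be improved, because a high particle is slow to come down.

\begin{theo}\label{th:lower}
Let $A$ be any positive definite matrix. For all large $L$, all $z$ such that $\sigma(z)\leq0$ and $L\leq H(z)\leq L+1$, and all $t\leq cL^{1/\gamma}$,
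\begin{equation}\label{eq:stay}
\mathbb P_z\big(U(x_t)\geq L/2\big)\geq\tfrac12 .
\end{equation}
Moreover, $\varepsilon(t)\geq c\exp(-Ct^\gamma)$ for all $t\geq0$.
\end{theo}

If an initial law $\mu$ satisfies $d\mu/d\pi\leq M$, then $\|\mu P_t-\pi\|_{TV}\leq\sqrt M\,\varepsilon(t)$. Under Assumptions~\ref{hyp}, the worst mixing time among such laws is therefore of order $(\log M)^{1/\gamma}$ as $M\to\infty$; the laws that attain it are given in Section~\ref{ss:lower}. Since $\gamma<2/3$, there is no spectral gap for any value of $b$.

\subsection{The particular case $b=1$}\label{ss:gauss}

For a Gaussian target, $\gamma=1/2$. Under Assumptions~\ref{hyp} we thus have $\varepsilon(t)=\exp(-\Theta(\sqrt t))$, and a particle started tangentially at distance $r$ needs a time at least $cr^4$ to reach the bulk. The next result shows that condition (ii) cannot simply be removed from Theorem~\ref{th:upper}.

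\begin{prop}\label{pr:res}
Let $d=2$, $b=1$ and $A=\mathrm{diag}(1,2)$. Then $\varepsilon(t)\geq c\exp(-Ct^{1/3})$.
\end{prop}

We do not determine the exact rate at resonances, and we do not treat non-elliptical targets. The constants $c,C$ are not explicit.

\section{Convergence to equilibrium: proof of Theorem \ref{th:upper}}\label{se:upper}

After an energy identity, we prove a Doeblin minoration and deduce that $P_tf$ is almost constant on bounded sets. A Lyapunov function then controls $P_tf$ at infinity. Assumptions~\ref{hyp} are in force throughout the section.

\subsection{Invariance and energy identity}

Write $\Delta f=f\circ R-f$ and $f_t=P_tf$. The map $R$ preserves $\pi$ and changes $u$ into $-u$. Hence, for bounded $h,F$ with $h\circ R=h$,
\begin{equation}\label{eq:sym}
\pi(uhF)=-\pi(u_+h\,\Delta F).
\end{equation}

\begin{lemm}\label{le:energy}
The measure $\pi$ is invariant. Let $f,\psi$ be bounded and measurable. Suppose that $\psi$ is locally absolutely continuous along lines and that $u\psi-X\psi\in L^1(\pi)$. Then
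\begin{equation}\label{eq:energy}
\pi(\psi f_T^2)-\pi(\psi f^2)=\int_0^T\pi\big((u\psi-X\psi)f_t^2+2\psi u_+f_t\,\Delta f_t\big)\,dt .
\end{equation}
In particular $\|f\|^2-\|f_T\|^2=\int_0^T\pi\big(u_+(\Delta f_t)^2\big)dt$.
\end{lemm}

\begin{proof}
Conditioning on the first bounce shows that $t\mapsto f_t(\varphi_{-t}z)$ is locally absolutely continuous, with derivative $(u_+\Delta f_t)(\varphi_{-t}z)$. The derivative of $t\mapsto(\psi e^{-U})(\varphi_{-t}z)$ is $((u\psi-X\psi)e^{-U})(\varphi_{-t}z)$. Apply the product rule and integrate against $dx\,dv$, which $\varphi$ preserves. This gives \eqref{eq:energy}. The last formula follows from \eqref{eq:sym} with $\psi=h=1$. The same computation with $f_t$ in place of $f_t^2$ gives $\pi(f_T)-\pi(f)=\int_0^T\pi(uf_t+u_+\Delta f_t)dt=0$.
\end{proof}

\subsection{Doeblin minoration}

Write $z_i=(x_i,v_i)\in\R^2$. Each set $\{z_i=0\}$ is invariant, and so is its complement. To work uniformly near these sets, we rescale the planes separately.

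For $p\in[0,\infty)^d\setminus\{0\}$, let $\sca{\xi,\xi'}=\sum_ip_i\xi_i\xi_i'$ and
\[
\cE_p=\{z\in\R^{2d}:\ \sca{v,v}=1,\ z_i\neq0\text{ for all }i\}.
\]
In this subsection all scalar products in the definitions of Section~\ref{se:main} are replaced by $\sca{\cdot,\cdot}$. With $g=Ax$, we put
\[
\Gamma=\sca{g,g},\quad \mu=\sigma/\Gamma,\quad a_i=p_iv_i^2,\quad m_j=\sum_i\lambda_i^ja_i,\quad \rho=m_2/m_1 .
\]
Thus $\alpha=m_1$, the reflection is $R(x,v)=(x,v-2\mu g)$, defined where $\Gamma>0$, and the jump rate is $\Lambda'(Q)\sigma_+$. If all $p_i$ are positive, the map $z_i\mapsto\sqrt{p_i}\,z_i$ turns this process into the original one. Allowing $p_i=0$ will give us compactness.

\subsubsection{Lie brackets}

Let $W=(X-R_*X)/2$. Differentiating $R\circ\varphi_s\circ R$ at $s=0$ gives, with $v'=v-2\mu g$,
\[
W=\big(\mu g,\ -\mu Av'+\Gamma^{-1}\sca{v,Av'}g\big).
\]
The field $Y=\Gamma^2W$ is polynomial:
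\begin{equation}\label{eq:Y}
Y=\big(\sigma\Gamma g,\ -\sigma\Gamma Av+2\sigma^2Ag+m_1\Gamma g-2\sigma\sca{v,Ag}g\big).
\end{equation}
Let $\g$ be the Lie algebra generated by the coefficients of the polynomial $t\mapsto\varphi_t^*Y$, that is, by the fields $(\mathrm{ad}\,X)^kY$, $k\geq0$. Let $\cD(z)$ be the space of its values at $z$. The elements of $\g$ annihilate $\sca{v,v}$ and are tangent to each $\{z_i=0\}$. In particular $\dim\cD\leq2d-1$ on $\cE_p$. Let $\m$ be the module generated by $\g$ over the analytic functions on $\{m_1>0\}$. It is a Lie alg, with the same values as $\g$.

For $p=(1,\dots,1)$, let $X_F=(\nabla_vF,-\nabla_xF)$ be the Hamiltonian field of a function $F$. We use it for functions of the products $\sca{x,A^jx}$, $\sca{x,A^jv}$, $\sca{v,A^jv}$, and for functions of $a$. For these, $X_F$ extends to positive $p$ by rescaling, and to all $p$ by continuity. So do the identities between such fields. For instance,
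\begin{equation}\label{eq:XG}
X_G=\sum_i2v_i\,\frac{\partial G}{\partial a_i}\,\partial_{x_i}\qquad\text{when }G=G(a).
\end{equation}

\begin{lemm}\label{le:fields}
Let $G_0=\log(m_2^2/m_1^3)$ and $F=\sca{x,A^2v-\rho Av}/m_1$. The coefficients of $t^4$ and $t^3$ in $\varphi_t^*Y$ are
\[
V_4=-\tfrac12m_1^2m_2\,X_{G_0},\qquad V_3=4\tau V_4-2m_1^3X_F .
\]
\end{lemm}

\begin{proof}
It suffices to take $p=(1,\dots,1)$. Then $\nabla_v\mu=g/\Gamma$ and $\nabla_x\mu=Av'/\Gamma$, whence
\[
W=(XQ)X_\mu-(X\mu)X_Q .
\]
Since $\varphi_t$ is symplectic, $\varphi_t^*Y$ is the field associated with the one-form $\Gamma^2(\partial_tQ\,d\mu-\partial_t\mu\,dQ)$, all functions being composed with $\varphi_t$. Put $s=t+\tau$, $\Gamma_0=|Ay|^2$ and $q=Ay\cdot Av=m_1F$. After composition,
\[
Q=Q_*+\tfrac12m_1s^2,\qquad \Gamma=\Gamma_0+2qs+m_2s^2,\qquad \mu=m_1s/\Gamma .
\]
The terms in $ds$ cancel, and the one-form equals
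\[
m_1s^2\Gamma\,dm_1-m_1^2s^2(d\Gamma_0+2s\,dq+s^2dm_2)-m_1(\Gamma_0-m_2s^2)\big(dQ_*+\tfrac12s^2dm_1\big).
\]
Its coefficient of $s^4$ is $\frac32m_1m_2\,dm_1-m_1^2\,dm_2=-\frac12m_1^2m_2\,dG_0$. Its coefficient of $s^3$ is $2m_1q\,dm_1-2m_1^2\,dq=-2m_1^3\,dF$. Expanding in $t$ concludes.
\end{proof}

On functions of $a$, the derivation $\mathsf D=-\frac12e^{-G_0}X_F$ acts by
\[
\mathsf Da_i=\lambda_i(\lambda_i-\rho)a_i/\rho^2 .
\]
Set $G_j=\mathsf D^jG_0$. Lemma~\ref{le:fields} gives $X_{G_0},X_F\in\m$. Since $[X_F,X_G]=X_{X_FG}$ and $X_{GG'}=GX_{G'}+G'X_G$, induction shows that $X_{G_j}\in\m$ for all $j$.

\begin{lemm}\label{le:vdm}
The Jacobian of $(G_0,\dots,G_{d-1})$ with respect to $a$ is invertible at each basis vector $e_k$.
\end{lemm}

\begin{proof}
Use the coordinates $m_0$ and $\beta_i=a_i/a_k$, $i\neq k$. Put
\[
\omega_i=\frac{\lambda_i(\lambda_i-\lambda_k)}{\lambda_k^2},\qquad c_i=\frac{(\lambda_i-\lambda_k)(2\lambda_i-\lambda_k)}{\lambda_k^2}.
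\]
We have $\mathsf Dm_0=0$. The functions $G_0+\log m_0$ and $\mathsf D\beta_i$ depend on $\beta$ only, and
\[
G_0+\log m_0=\log\lambda_k+\sum_ic_i\beta_i+O(|\beta|^2),\qquad \mathsf D\beta_i=\omega_i\beta_i+O(|\beta|^2).
\]
So, for $j\geq1$, $G_j$ depends on $\beta$ only and equals $\sum_ic_i\omega_i^j\beta_i+O(|\beta|^2)$. By Assumptions~\ref{hyp}, the $c_i$ and $\omega_i$ are nonzero. The $\omega_i$ are also distinct, because $\lambda_k^2(\omega_i-\omega_j)=(\lambda_i-\lambda_j)(\lambda_i+\lambda_j-\lambda_k)$. The Vandermonde determinant shows that $G_1,\dots,G_{d-1}$ are coordinates in $\beta$. Finally $\partial G_0/\partial m_0\neq0$.
\end{proof}

\begin{lemm}\label{le:rank}
For every $p$ and every $z\in\cE_p$, $\dim\cD(z)=2d-1$.
\end{lemm}

\begin{proof}
\emph{Step 1.} Suppose that all $v_i$ are nonzero and that $a$ is close to some $e_k$. By \eqref{eq:XG} and Lemma~\ref{le:vdm}, each $\partial_{x_i}$ is, near $z$, a combination of the $X_{G_j}$ with analytic coefficients. Taking brackets, $\cD(z)$ contains the values at $z$ of all $x$-derivatives of $Y$. As $Y$ is polynomial, $\cD(z)$ contains $Y(x',v)$ for every $x'$.

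Differentiate \eqref{eq:Y} with respect to $g$ at $g=v$, in a direction $\xi$ with $\sca{v,\xi}=0$. The $v$-component of the result is
\[
(2A-m_1)\xi-2\sca{v,A\xi}v .
\]
Since $m_1$ is close to $\lambda_k$, the matrix $2A-m_1$ is invertible. If the displayed vector vanishes, then $\xi=\theta(2A-m_1)^{-1}v$ for some $\theta\in\R$, and
\[
0=\sca{v,\xi}=\theta\sum_i\frac{a_i}{2\lambda_i-m_1}.
\]
The sum is close to $1/\lambda_k$, so $\xi=0$. We thus get $d-1$ independent directions in $v$, in addition to the $d$ directions in $x$.

\emph{Step 2.} Let $V$ be $X$ or an element of $\g$, with flow $\Phi_t$. For $V'\in\g$, the map $t\mapsto(\Phi_t^*V')(z)$ is analytic and all its derivatives at $0$ lie in $\cD(z)$. It therefore stays in $\cD(z)$. Hence $\dim\cD$ is constant along $\Phi$, and it suffices to reach the situation of Step 1 by such flows.

Along $V_3$ we have $\dot v_i=2m_1^2\lambda_i(\lambda_i-\rho)v_i$, and $\dot x$ is linear in $x$. This flow is complete on $\cE_p$. Let $k$ be the least index with $a_k>0$. For $i>k$ with $a_i>0$,
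\[
\frac d{dt}\Big(\frac{\log a_i}{\lambda_i}-\frac{\log a_k}{\lambda_k}\Big)=4m_1^2(\lambda_i-\lambda_k)\geq4\lambda_1^2(\lambda_i-\lambda_k).
\]
As $\sum_ia_i=1$, it follows that $a\to e_k$ when $t\to-\infty$. We may thus assume that $a$ is close to $e_k$.

If $v_i=0$, then $x_i\neq0$. By \eqref{eq:Y}, the $v_i$-component of $Y$ along the line through $z$ is then
\[
\lambda_ix_i\,m_1\big(\Gamma_0+(2\lambda_im_1-m_2)\tau^2\big),\qquad \Gamma_0=\sca{Ay,Ay}.
\]
Here $2\lambda_im_1-m_2$ is close to $\lambda_k(2\lambda_i-\lambda_k)\neq0$. Follow $X$, which leaves $v$ unchanged, until all these components are nonzero. Then follow $Y$ for a short time. All $v_i$ are now nonzero, and $a$ is still close to $e_k$.
\end{proof}

\subsubsection{Change of variables in the bounce times}

\begin{lemm}\label{le:doeblin}
Let $\mathcal K\subset\cE$ be compact, and return to the original process. There are $T,\delta,c>0$, depending on $\mathcal K$, with the following property. If $z\in\mathcal K$ and $z'\in\cE$ satisfy
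\begin{equation}\label{eq:close}
z_i\neq0\quad\text{and}\quad|z_i'-z_i|\leq\delta|z_i|\qquad\text{for all }i,
\end{equation}
then $P_T(z,\cdot)$ and $P_T(z',\cdot)$ dominate a common measure of mass $c$.
\end{lemm}

\begin{proof}
Fix $p$ and $z\in\cE_p$. Put $R_t=\varphi_{-t}\circ R\circ\varphi_t$ and $\Psi_n(t_1,\dots,t_n)=R_{t_n}\cdots R_{t_1}z$, defined on an open subset of $\R^n$. If the bounces before $T$ occur at $t_1<\dots<t_n$, the state at time $T$ is $\varphi_T\Psi_n$. The definition of $W$ gives
\[
\partial_tR_t=2\,dR_t(\varphi_t^*W).
\]

We claim that, for $n\leq2d-1$, $\Psi_n$ is an immersion on a dense open subset of its domain. This is trivial for $n=0$. Suppose that it holds for some $n<2d-1$ and fails for $n+1$. There is then a box $B\times I$ on which $\Psi_{n+1}$ has rank $n$, and such that $\Psi_n$ embeds $B$ as a submanifold $N$ of $\cE_p$. By the last formula, $\varphi_t^*Y$ is tangent to $N$ for all $t\in I$. So are its coefficients in $t$, and hence all elements of $\g$. This contradicts Lemma~\ref{le:rank}.

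Take $n=2d-1$. The times $0<t_1<\dots<t_n$ at which all the jump rates are positive form a nonempty open set. Choose a point of this set where $\Psi_n$ is a local diffeomorphism, and take $T>t_n$. The density of the bounce times, on the event that there are exactly $n$ bounces before $T$, is continuous in $(p,z,t_1,\dots,t_n)$ and positive at this point. At the end point, choose $k$ with $p_kv_k\neq0$. Forgetting $v_k$ gives a local chart of $\cE_{p'}$ for all $p'$ near $p$. We now apply the inverse function theorem with parameters and change variables. For all $(p',z')$ near $(p,z)$ with $z'\in\cE_{p'}$, the law at time $T$ dominates a fixed multiple of the Lebesgue measure on a fixed ball of the chart.

Two laws that share a mass $c$ at one time do so at all later times. Moreover, for every $M$, the set of pairs $(p,\zeta)$ with $\zeta\in\cE_p$, $p_i\leq M$ and $|\zeta_i|=1$ for all $i$ is compact. A finite covering thus gives $T,\delta,c$ such that, for each such pair and each $\zeta'\in\cE_p$ with $\max_i|\zeta_i'-\zeta_i|\leq\delta$, the laws at time $T$ from $\zeta$ and $\zeta'$ share a mass $c$. Apply this with $p_i=|z_i|^2$, $\zeta_i=z_i/|z_i|$ and $\zeta_i'=z_i'/|z_i|$.
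\end{proof}

\subsection{A Poincar\'e inequality on bounded sets}

\begin{lemm}\label{le:poincare}
For every $K$ there are $T_K$ and $C_K$ such that, for all bounded measurable $f$,
\[
\inf_{\theta\in\R}\pi\big(\one_{|x|<K}(f_{T_K}-\theta)^2\big)\leq C_K\big(\|f\|^2-\|f_{T_K}\|^2\big).
\]
\end{lemm}

\begin{proof}
Constants depend on $K$ in this proof. Take $T$ from Lemma~\ref{le:doeblin} for the compact set $\{|x|\leq K+1\}$. Let $F=P_Tf$ and $S=(P_T(f^2)-F^2)^{1/2}$, so that $\|S\|^2=\|f\|^2-\|F\|^2$. If $P_T(z,\cdot)\geq c\nu$ for a probability measure $\nu$, then $c\,(\nu(f)-F(z))^2\leq S(z)^2$.

Extend $F$ and $S$, as functions homogeneous of degree $0$ in $v$, to the connected open set
\[
\Omega=\{|x|<K+1,\ 1/2<|v|<3\}\subset\R^{2d}.
\]
Normalizing $v$ changes $\delta$ in \eqref{eq:close} by a bounded factor. After decreasing $\delta\le 1$, we get
\begin{equation}\label{eq:haj}
|F(z)-F(z')|\leq C\big(S(z)+S(z')\big)
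\end{equation}
for all $z,z'\in\Omega$ satisfying \eqref{eq:close}. Write $|\cdot|_B$ for the norm of $L^2(B,dx\,dv)$. We have $|S|_\Omega\leq C\|S\|$.

Let $r=1/(12d)$, let $\Omega_0=\{|x|<K,\ 1<|v|<2\}$, and let $\Omega_k$ be the $3kr$-neighborhood of $\Omega_0$. Put
\[
B_k=\{z\in\Omega_k:\ |z_i|\geq r\text{ for all }i\leq k\},\qquad 0\leq k\leq d .
\]
The set $B_d$ is relatively compact in $\Omega\setminus\bigcup_i\{z_i=0\}$. The latter set is connected, since only subspaces of codimension two were removed. Cover $B_d$ by finitely many balls with connected union, so small that \eqref{eq:haj} holds for any two points of the same ball. Comparing the averages of $F$ on overlapping balls gives $\theta$ such that $|F-\theta|_{B_d}\leq C|S|_\Omega$.

We now pass from $B_k$ to $B_{k-1}$. Let $B$ be the set of $z$ with $|z_k|<r$ that agree, outside the $k$-th plane, with a point of $B_{k-1}\cap\{|z_k|<r\}$. Let $\Theta$ multiply $z_k$ by $1+\delta$. Both $B_{k-1}$ and $\Theta B$ are contained in $B\cup B_k$. The Jacobian of $\Theta$ is $(1+\delta)^2$, so \eqref{eq:haj} gives
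\[
|F-\theta|_B\leq\frac{|F-\theta|_B+|F-\theta|_{B_k}}{1+\delta}+C|S|_\Omega .
\]
Hence $|F-\theta|_{B_{k-1}}\leq C|F-\theta|_{B_k}+C|S|_\Omega$. By descending induction, $|F-\theta|_{\Omega_0}\leq C\|S\|$, which is the claim.
\end{proof}

\subsection{Lyapunov function}

Let $\mathcal S=\{(x,w):Q(x)=1,\ w\cdot Ax=0,\ |w|=1\}$ be the unit tangent bundle of the ellipsoid. The geodesic flow $(\mathsf g_s)$ is given by
\[
x'=w,\qquad w'=-\frac{\alpha}{|Ax|^2}Ax,\qquad\text{where }\alpha=w\cdot Aw .
\]
In this subsection, a prime on a function on $\mathcal S$ denotes its derivative along this flow.

\begin{lemm}\label{le:geo}
There are smooth functions $h_0,h_1$ on $\mathcal S$ such that $3\alpha h_1'+h_0'>0$ everywhere.
\end{lemm}

\begin{proof}
Differentiation shows that $\alpha|Ax|^2$ is constant along geodesics; this is Joachimsthal's integral. Suppose that $\alpha$ is constant on a geodesic arc. Then $x''=-\theta Ax$ with $\theta>0$ constant, so $x_i=r_i\cos(\sqrt{\theta\lambda_i}\,s+s_i)$. The frequencies are distinct, so $Q(x)$ can be constant only if all $r_i$ vanish. This is impossible.

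Hence $k=(\alpha')^2$ satisfies $\bar k:=\int_0^1k\circ\mathsf g_s\,ds>0$ on $\mathcal S$. The derivative of $\int_0^1(1-s)\,k\circ\mathsf g_s\,ds$ is $\bar k-k$. Take
\[
h_1=-\alpha',\qquad h_0=3\alpha\alpha'+3\int_0^1(1-s)\,k\circ\mathsf g_s\,ds .
\]
Then $3\alpha h_1'+h_0'=3\bar k$.
\end{proof}

\begin{lemm}\label{le:lyap}
There are bounded measurable functions $h,j,\psi$ on $\cE$ and a constant $K_0$ such that $h\circ R=h$, $\psi$ is locally absolutely continuous along lines, and
\[
u\psi-X\psi=uh+j,\qquad j\leq-cU^{-\kappa}+C\one_{|x|<K_0},\qquad |u|(h^2+\psi^2)\leq CU^{-\kappa}.
\]
\end{lemm}

\begin{proof}
\emph{Step 1: estimates along lines.} Put $\nu=\Lambda'(Q)^{1/2}$ and $\eta=\nu^2\sigma^2$. Then
\[
\nu/U\asymp U^{-\kappa},\qquad \nu^2(1+Q)=bU,\qquad |u|=\nu\sqrt\eta\leq C\nu\sqrt U .
\]
With $\theta=(1+Q_*)/(1+Q)$, we have $\eta=2\alpha bU(1-\theta)$ and $U-H=U(1-\theta^b)$. Therefore
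\begin{equation}\label{eq:eta}
\eta\asymp U-H .
\end{equation}
If $\tau\geq0$ and $t\geq0$, then $Q(x+tv)\geq Q(x)+\lambda_1t^2/2$. With $k=\lambda_1\nu^2t^2/(2b)$, this gives
\[
U(x+tv)-U(x)\geq U\big((1+k/U)^b-1\big)\geq\min\big(bk,(1+k)^b-1\big).
\]
Consequently
\begin{equation}\label{eq:tail}
\int_0^\infty U(x+tv)^{-\kappa}e^{U(x)-U(x+tv)}dt\leq\frac{CU(x)^{-\kappa}}{\nu(x)}\leq\frac C{U(x)} .
\end{equation}
The same bound holds backward when $\tau\leq0$. Let $I(F)=\int_\R(Fe^{-U})(y+\tau v,v)\,d\tau$ denote the integral along a line. By \eqref{eq:tail}, and by restriction to $\{U\leq H+1\}$ for the lower bound,
\begin{equation}\label{eq:IU}
I(U^{-\kappa})\asymp e^{-H}/H .
\end{equation}

\emph{Step 2: the function $h$.} Let $w=v-\sigma Ax/|Ax|^2$ be the tangential part of $v$, and let $\Pi(z)=(x/\sqrt Q,\,w/|w|)\in\mathcal S$. Let $\chi:\R_+\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
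\[
h=\one_{U\geq H_1}\,U^{-1/2}\,\chi(\eta/M)\,\big(\eta\,h_1\circ\Pi+h_0\circ\Pi\big),
\]
where $M$ and then $H_1$ will be chosen large. For $\eta\leq2M$ we have $|w|^2=1-O(M/U)$, so $h$ is well defined. It is invariant under $R$, because $x$, $w$ and $\eta$ are.

On a given line, write $h(\tau)=h(y+\tau v,v)$, and let $\tau_s>0$ be the time at which $U=H+s$. Since $u\,d\tau=dU$,
\[
I(uh)=e^{-H}\int_0^\infty\big(h(\tau_s)-h(-\tau_s)\big)e^{-s}ds .
\]
By \eqref{eq:eta}, only $s\leq CM$ contributes. The functions $U$ and $\eta$ are even in $\tau$. As $H\to\infty$, uniformly in $s\leq CM$ and in the line,
\[
\eta(\tau_s)=2\alpha s+o(1),\qquad \frac{\tau_s}{\sqrt{Q_*}}=\sqrt{\frac{2s}{b\alpha H}}\,(1+o(1)).
\]
Moreover, $\Pi(y+\tau v,v)$ is a smooth function of $\tau/\sqrt{Q_*}$. At $0$ its value is $\Pi_0=(y/\sqrt{Q_*},v)$ and its derivative is the geodesic field. Hence
\[
He^{H}I(uh)=\sqrt{\frac8{b\alpha}}\int_0^\infty\sqrt s\,\chi\Big(\frac{2\alpha s}M\Big)\big(2\alpha s\,h_1'+h_0'\big)(\Pi_0)\,e^{-s}ds+o(1).
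\]
We have $\int_0^\infty s^{3/2}e^{-s}ds=\frac32\int_0^\infty s^{1/2}e^{-s}ds$. So, as $M\to\infty$, the integral converges uniformly on $\mathcal S$ to a positive multiple of $3\alpha h_1'+h_0'$. By Lemma~\ref{le:geo}, we can fix $M$ and then $H_1$ such that
\begin{equation}\label{eq:Iuh}
I(uh)\asymp e^{-H}/H\qquad\text{on all lines with }H\geq H_1 .
\end{equation}

\emph{Step 3: the functions $j$ and $\psi$.} On a line with $H\geq H_1$, put $j=-\theta U^{-\kappa}$. On a line with $H<H_1$, put $j=-U^{-\kappa}+\theta\one_{U\leq H_1+1}$. In both cases the number $\theta$ is chosen, line by line, so that $I(uh+j)=0$. In the first case $\theta\asymp1$, by \eqref{eq:IU} and \eqref{eq:Iuh}. In the second case $|\theta|\leq C$, since the segment $\{U\leq H_1+1\}$ has length at least $c$. So $j$ satisfies the stated bound, and $|j|\leq CU^{-\kappa}$. Define
\[
\psi(z)=e^{U(x)}\int_0^\infty\big((uh+j)e^{-U}\big)(\varphi_tz)\,dt=-e^{U(x)}\int_{-\infty}^0\big((uh+j)e^{-U}\big)(\varphi_tz)\,dt .
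\]
Then $u\psi-X\psi=uh+j$.

To bound $\psi$, use the first formula when $\tau\geq0$ and the second when $\tau<0$. By \eqref{eq:tail}, the contribution of $j$ is at most $C/U$, and $|u|U^{-2}\leq C\nu/U$. The contribution of $uh$ is at most $CU^{-1/2}$. By \eqref{eq:eta} it vanishes unless $\eta\leq C$, and in that case $|u|U^{-1}\leq C\nu/U$. This last bound also applies to $h$. Since $\nu/U\asymp U^{-\kappa}$, the lemma follows.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Let $f$ be bounded with $\pi(f)=0$, and put $J=\int_0^T\pi(U^{-\kappa}f_t^2)\,dt$, which is finite. Insert the function $\psi$ of Lemma~\ref{le:lyap} into \eqref{eq:energy}. By \eqref{eq:sym},
\[
\pi(uhf_t^2)=-\pi\big(u_+h\,\Delta f_t\,(f_t+f_t\circ R)\big).
\]
The Cauchy--Schwarz inequality and Lemma~\ref{le:lyap} give
\[
\big|\pi(uhf_t^2)\big|+\big|\pi(2\psi u_+f_t\Delta f_t)\big|\leq C\,\pi\big(u_+(\Delta f_t)^2\big)^{1/2}\,\pi\big(U^{-\kappa}f_t^2\big)^{1/2}.
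\]
By Lemma~\ref{le:energy}, the time integral of the right-hand side is at most $C\|f\|\sqrt J$. Since $\psi$ is bounded, we obtain
\begin{equation}\label{eq:J}
J\leq C_1\|f\|^2+C_1\int_0^T\pi\big(\one_{|x|<K_0}f_t^2\big)\,dt,
\end{equation}
with $C_1$ independent of $T$ and $f$.

Let $K\geq K_0$, $B=\{|x|<K\}$, and let $\theta_t$ be the average of $f_t$ on $B$ under $\pi$. Since $\pi(f_t)=0$,
\[
\theta_t^2\,\pi(B)=\frac{\pi(\one_{B^c}f_t)^2}{\pi(B)}\leq\frac{\pi(\one_{B^c}U^\kappa)}{\pi(B)}\,\pi\big(U^{-\kappa}f_t^2\big).
\]
Fix $K$ so that the last fraction is at most $1/(2C_1)$. For $t\geq T_K$, Lemma~\ref{le:poincare} applied to $f_{t-T_K}$ yields
\[
\pi(\one_Bf_t^2)\leq C_K\big(\|f_{t-T_K}\|^2-\|f_t\|^2\big)+\frac1{2C_1}\pi\big(U^{-\kappa}f_t^2\big).
\]
The time integral of the first term is at most $C_KT_K\|f\|^2$. The times $t\leq T_K$ contribute at most $T_K\|f\|^2$ to the integral in \eqref{eq:J}. Hence $J\leq C\|f\|^2+J/2$, and letting $T\to\infty$ proves \eqref{eq:main}.

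Now let $|f|\leq2$, $\pi(f)=0$ and $L\geq1$. As $\|f_t\|$ is non-increasing, \eqref{eq:main} gives
\[
t\|f_t\|^2\leq\int_0^t\|f_s\|^2ds\leq C_2L^\kappa\|f\|^2+4t\,\pi(U>L).
\]
We have $\pi(U>L)\leq Ce^{-L/2}$. With $t=2C_2L^\kappa$, we get $\|f_t\|^2\leq\frac12\|f\|^2+Ce^{-L/2}$. The function $f_t$ satisfies the same hypotheses as $f$, so we can iterate. For integer $L$, after $L$ steps,
\[
\varepsilon\big(2C_2L^{1+\kappa}\big)^2\leq4\cdot2^{-L}+Ce^{-L/2}.
\]
Since $\varepsilon$ is non-increasing and $\gamma=1/(1+\kappa)$, the theorem is proved.
\end{proof}

\section{Lower bounds}\label{se:lower}

In this section we follow the successive lines of a particle started with $\sigma\leq0$. On the $n$-th line it bounces at height $H_n+E_n$, where $H_n$ is the minimum of $U$ on that line and the $E_n$ are independent standard exponential variables.

\subsection{Slow descent and proof of Theorem \ref{th:lower}}\label{ss:lower}

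The next lemma shows that $H-\frac32\log\alpha$ is almost a martingale. It is reminiscent of the limiting conserved quantity in \cite[Remark 2.2]{BKR}.

\begin{lemm}\label{le:adiab}
Consider a bounce at height $H+E$, with $H$ large and $E\leq H^{1/10}$. Let $\tilde H,\tilde\alpha$ be the values attached to the outgoing line. There is a number $k=O(H^{-1/2})$, depending only on the incoming line, such that
\[
\big(\tilde H-\tfrac32\log\tilde\alpha\big)-\big(H-\tfrac32\log\alpha\big)=k\sqrt E\,\big(E-\tfrac32\big)+O\Big(\frac{1+E^3}H\Big).
\]
\end{lemm}

\begin{proof}
At the bounce point $x=y+\tau v$ we have
\[
Q-Q_*=\frac{E}{\Lambda'(Q_*)}\big(1+O(E/H)\big),\qquad \tau=\sqrt{\frac{2E}{\alpha\Lambda'(Q_*)}}\,\big(1+O(E/H)\big).
\]
As $\Lambda'(Q_*)Q_*\asymp H$, we get $\tau^2/Q_*=O(E/H)$. The reflection formula gives
\[
\tilde\alpha-\alpha=-4\sigma\frac{v\cdot A^2x}{|Ax|^2}+4\sigma^2\frac{x\cdot A^3x}{|Ax|^4}=-4\alpha\tau\,\frac{v\cdot A^2y}{|Ay|^2}+O(E/H).
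\]
Hence
\[
\log\frac{\tilde\alpha}\alpha=k\sqrt E+O\Big(\frac{1+E^2}H\Big),\qquad k=-4\sqrt{\frac2{\alpha\Lambda'(Q_*)}}\;\frac{v\cdot A^2y}{|Ay|^2}=O(H^{-1/2}).
\]
The bounce preserves $Q$ and $\sigma^2$. By \eqref{eq:line}, $\tilde Q_*-Q_*=(Q-Q_*)(1-\alpha/\tilde\alpha)$. Therefore
\[
\tilde H-H=E\,(1-\alpha/\tilde\alpha)\big(1+O(E/H)\big)=kE^{3/2}+O\big((1+E^3)/H\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $N=\lfloor\theta L^2\rfloor$, with $\theta>0$ small. With probability tending to one as $L\to\infty$, all $E_n$ with $n<N$ are at most $(L/2)^{1/10}$. Stop the chain of lines when $H_n$ first leaves $[L/2,2L]$.

Since $\mathbb E[\sqrt E(E-3/2)]=0$, the main terms in Lemma~\ref{le:adiab} are martingale increments, of variance $O(1/L)$. By Doob's inequality, their partial sums up to $N$ stay within $L/8$ of zero with probability tending to one. The error terms are bounded by variables whose sum has expectation at most $C\theta L$. For small $\theta$, this sum is at most $L/8$ with probability at least $3/4$. Finally, $\log\alpha$ is bounded. So, for large $L$ and with probability at least $2/3$, we have $H_n\in[L/2,2L]$ for all $n\leq N$, together with the above bound on the $E_n$.

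On this event the particle spends a time at least $c\sqrt{E_n}\,L^{-(b-1)/(2b)}$ on the $n$-th line. By the law of large numbers, with probability at least $1/2$ it stays in $\{U\geq L/2\}$ for a time at least
\[
cL^{2-(b-1)/(2b)}=cL^{1/\gamma}.
\]
This is \eqref{eq:stay}.

Let $B_L=\{\sigma\leq0,\ L\leq H\leq L+1\}$. The volume of $B_L\cap\{U\leq L+2\}$ is bounded below by a power of $L$, so $\pi(B_L)\geq e^{-2L}$ for large $L$. Take $f=\one_{U\geq L/2}$ and $t=cL^{1/\gamma}$. For large $L$ we have $\pi(f)\leq1/4$, hence $P_tf-\pi(f)\geq1/4$ on $B_L$. Thus $\varepsilon(t)\geq e^{-L}/4$, which proves the theorem. The laws $\pi(\cdot\mid B_L)$ are the slow initial laws announced in Section~\ref{se:main}.
\end{proof}

\subsection{A resonant Gaussian}

\begin{proof}[Proof of Proposition \ref{pr:res}]
Here $U=1+x_1^2/2+x_2^2$. Write a line close to the second axis as $x_1=\xi+\omega s$, where $s=\pm x_2$ increases in the direction of motion. Let $\zeta=(\xi,\omega)$, and let $\mathcal N_r$ be the set of states whose line satisfies $|\zeta|\leq r$. For small $r$ we have $\pi(\mathcal N_r)\asymp r^2$, and half of this mass lies in $\{\sigma\leq0\}$.

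Put $l=\sqrt E$. The bounce occurs at
\[
s=-\frac{\xi\omega}{2+\omega^2}+\frac l{\sqrt{1+\omega^2/2}} .
\]
The outgoing line is given by
\[
\tilde\omega=\tan\Big(\arctan\omega-2\arctan\frac{\xi+\omega s}{2s}\Big),\qquad \tilde\xi=\xi+(\omega+\tilde\omega)s .
\]
So there is an absolute constant $C_3$ such that, for $k\ge1$, $|\log l|\leq2k$ and $|\zeta|\leq e^{-C_3k}$,
\begin{equation}\label{eq:lin}
|\tilde\zeta-M_l\zeta|\leq e^{C_3k}|\zeta|^3,\qquad M_l(\xi,\omega)=(l\omega,-\xi/l).
\end{equation}

Let $l_n=\sqrt{E_n}$ and $\Sigma_n=\sum_{i\leq n}(-1)^i\log l_i$, the bounces being numbered from $1$. The product $M_{l_n}\cdots M_{l_{i+1}}$ is diagonal or antidiagonal, with entries $\pm e^{\pm(\Sigma_n-\Sigma_i)}$. Let $k$ be a large even integer, $N=k^3$, and $\mathcal A=\{|\Sigma_n|\leq k\text{ for all }n\leq N\}$.

The walk $\Sigma$ is centered at even times and its steps have finite variance. By Donsker's theorem, from any point of $[-k/2,k/2]$ it stays in $[-k,k]$ for $k^2$ steps and ends in $[-k/2,k/2]$, with probability at least some $c_0>0$. Hence $\mathbb P(\mathcal A)\geq c_0^k$. On $\mathcal A$ we have $|\log l_n|\leq2k$, and all the above products have norm at most $e^{2k}$.

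Start from $\mathcal N_r\cap\{\sigma\leq0\}$, with $r=e^{-Kk}$ and $K$ a large constant. Put $r'=2e^{2k}r$. On $\mathcal A$, as long as the previous lines satisfy $|\zeta|\leq r'$, inequality \eqref{eq:lin} gives
\[
|\zeta_n|\leq e^{2k}r+Ne^{2k}e^{C_3k}(r')^3\leq r' .
\]
The particle thus remains in $\mathcal N_{r'}$ up to the $N$-th bounce, and the $n$-th flight lasts at least $l_n/2$. By Chernoff's bound, $\mathbb P(\sum_{n\leq N}l_n\leq c_1N)\leq e^{-N}$ for some $c_1>0$. At time $t=c_1k^3/2$ we therefore have
\[
P_t\one_{\mathcal N_{r'}}\geq c_0^k-e^{-k^3}\qquad\text{on }\mathcal N_r\cap\{\sigma\leq0\}.
\]
For $K$ large, $\pi(\mathcal N_{r'})\leq c_0^k/4$. It follows that $\varepsilon(c_1k^3/2)\geq c\,c_0^k\,e^{-Kk}$ for all large even $k$, and the monotonicity of $\varepsilon$ concludes.
\end{proof}

\end{document}
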